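\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ass}{Assumption}[section]
\newcommand{\M}{\mathcal M}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Damped waves on compact surfaces]
{Asymptotic stability of the wave equation on compact surfaces with
damping on a small set -- A direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
u_{tt}-\Delta u+a(x)\,g(u_t)=0\quad\text{on }\M\times(0,\infty),
\]
where $\M$ is a compact surface without boundary and $g$ is monotone
with linear growth at infinity. Cavalcanti, Domingos Cavalcanti,
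Fukuoka and Soriano proved that the energy decays at a uniform rate
when the damping acts on a suitable open set of arbitrarily small
area. We give a short proof of their theorem by differentiating one
explicit functional of $(u_t,\nabla u)$. No lower order term in $u$
arises, so the proof needs no compactness argument, unique
continuation theorem or microlocal analysis. It works in every
dimension $n\ge2$, and its constants do not depend on the initial data.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\M,\mathbf g)$ be a smooth compact Riemannian manifold without
boundary, of dimension $n\ge2$; the case to keep in mind is a surface
in $\mathbb R^3$ with its induced metric. Write $\nabla$ and $\Delta$
for its gradient and Laplace--Beltrami operator. We are interested in
the decay of the energy for the problem
\begin{equation}\label{eq:P}
\left\{
\begin{array}{ll}
u_{tt}-\Delta u+a(x)\,g(u_t)=0&\text{on }\M\times(0,\infty),\\[2pt]
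u(0)=u^0,\quad u_t(0)=u^1,
\end{array}
\right.
\end{equation}
where $a\ge0$ is bounded away from zero only on an open set $\M_*$.

Cavalcanti, Domingos Cavalcanti, Fukuoka and Soriano \cite{CDFS}
showed that, on a surface, $\M_*$ can have \emph{arbitrarily small
area}; see \cite{CDFS2} for higher dimensions. They construct a
function $f$ whose Hessian is close to $\mathbf g$ on an open set $V$
of almost full measure, and obtain uniform decay rates whenever
$\M_*\supset\M\setminus V$. Their multipliers are
$\nabla f\cdot\nabla u$, $u$ and $\eta u$, with $\eta$ a cut-off
function. These leave a lower order term $\iint u^2$, which is removed
by a contradiction argument. That argument rests on a uniqueness
theorem of Triggiani and Yao \cite{TY}, hence on Carleman estimates,
and it produces a constant depending on the initial energy.

Two other approaches to results of this kind are known. The first
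checks the geometric control condition, as is done in \cite{CMMS} for
such regions, invokes the microlocal theorems of Rauch and Taylor
\cite{RT} or Bardos, Lebeau and Rauch \cite{BLR}, and passes from the
linear equation to the nonlinear one as in \cite{AA,DLT}. The second,
which is the closest to ours, keeps the classical multipliers and
absorbs the lower order term with one more multiplier, the solution of
$\Delta z=\eta u$. The use of such an elliptic problem goes back to
Conrad and Rao \cite{CR}, and it was adapted to interior damping in
Euclidean domains by Tcheugou\'e T\'ebou \cite{Te} and Martinez
\cite{Ma1}; see \cite{Ma2} for Neumann conditions. Recently Coron
\cite{Co} built a strict Lyapunov function for the linear equation on
an interval, again from the classical multipliers together with a
nonlocal term which absorbs $\int u^2$.

The purpose of this paper is to prove the theorem of \cite{CDFS}
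\emph{without creating the lower order term at all}. We discard the
multipliers $u$ and $\eta u$ and use only
\begin{equation}\label{eq:mult}
\nabla f\cdot\nabla u+z,\qquad\text{where}\quad\Delta z=\dv(b\nabla u).
\end{equation}
The weight $b$ is constant outside $\M_*$ and large on
$\M\setminus V$. Since $\int\nabla u\cdot\nabla z=\int b|\nabla u|^2$
with no remainder, this multiplier controls the potential energy on
all of $\M$ at once. Every error term contains either the damping or
the restriction of $u_t$ to $\M_*$ as a factor, and is handled by the
Cauchy--Schwarz inequality. Thus the separate estimates of
$|\nabla u|^2$ and of $u^2$ in the damping region both disappear. They
are replaced, together with the uniqueness theorem, by
Lemma~\ref{lem:id} and Proposition~\ref{prop:lin}.

We have not found \eqref{eq:mult} in the literature. It is a variant of
the idea of Conrad and Rao, and the resulting functional resembles the
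modified entropies used in hypocoercivity \cite{DMS}. The remaining
ingredients are known, and we include short proofs of them. The first
term of \eqref{eq:mult} is the classical Rellich multiplier. The
function $f$ is that of \cite{CDFS}, patched as in \cite{CDFS2,CMMS}
and akin to the piecewise multipliers of Liu \cite{Liu}. The final
convexity argument is due to Lasiecka and Tataru \cite{LT}.

Section 2 lists the hypotheses, Section 3 states the theorem, and
Section 4 proves it.

\section{Statement of the Problem}

All functions are real valued. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the inner product and norm of $L^2(\M)$, for functions
and vector fields alike, and $\|\cdot\|_*$ for the norm of
$L^2(\M_*)$. The Riemannian measure is omitted from integrals.

\begin{ass}\label{ass:g}
The function $g:\mathbb R\to\mathbb R$ is continuous and
nondecreasing, $s\,g(s)>0$ for $s\ne0$, and there are $k,K>0$ such that
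$k|s|\le|g(s)|\le K|s|$ for $|s|>1$.
\end{ass}

Call an open set $V\subset\M$ \emph{admissible} if there are
$f\in C^\infty(\M)$ and constants $\alpha,\kappa>0$ such that
\begin{equation}\label{eq:adm}
\frac{\Delta f}{2}-\alpha\ge\kappa
\quad\text{and}\quad
\Hess f+\Big(\alpha-\frac{\Delta f}{2}\Big)\mathbf g\ge\kappa\,\mathbf g
\qquad\text{on }V.
\end{equation}
The sets $V$ of \cite[Subsections 4.3 and 4.4]{CDFS} are chosen so that
\eqref{eq:adm} holds with $\alpha=(n-1)/2$ and $\kappa=1/4$. Our result
therefore covers all of them.

\begin{ass}\label{ass:a}
The function $a\in L^\infty(\M)$ is nonnegative, and $a\ge a_0>0$
a.e.\ on an open set $\M_*\supset\M\setminus V$, where $V$ is admissible.
\end{ass}

We take for granted the classical well-posedness of \eqref{eq:P}, a
consequence of the theory of maximal monotone operators \cite{Br}. For
each $(u^0,u^1)\in H^1(\M)\times L^2(\M)$ there is a unique weak
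solution
\[
u\in C([0,\infty);H^1(\M))\cap C^1([0,\infty);L^2(\M)),
\]
and its energy
$E(t)=E_u(t)=\frac12\big(\|u_t(t)\|^2+\|\nabla u(t)\|^2\big)$ satisfies
\begin{equation}\label{eq:energy}
E(t_1)-E(t_2)=\int_{t_1}^{t_2}\!\!\int_\M a\,u_t\,g(u_t)\,dt\ge0,
\qquad 0\le t_1\le t_2 .
\end{equation}

\begin{remark}
In \cite{CDFS} the function $u$ is taken to have zero mean, so that
Poincar\'e's inequality applies to it. The flow does not preserve this
condition, as the data $u^0=0$, $u^1=1$ show. We do not impose it,
since our estimates involve only $u_t$ and $\nabla u$.
\end{remark}

\section{Main Result}

The decay rate is expressed through the functions introduced in
\cite{LT}. Fix any continuous, concave, strictly increasing
$h:[0,\infty)\to[0,\infty)$ with $h(0)=0$ and
\begin{equation}\label{eq:h}
h(s\,g(s))\ge s^2+g(s)^2\qquad\text{for }|s|\le1;
\end{equation}
such functions exist under Assumption~\ref{ass:g}, see \cite{LT}. Given
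$T_0>0$, put $\Sigma=\M\times(0,T_0)$ and
\begin{equation}\label{eq:Lc}
L=\frac{1}{(1+\|a\|_\infty)\meas(\Sigma)},\qquad
c=\frac{k^{-1}+K}{(1+\|a\|_\infty)\meas(\Sigma)}.
\end{equation}
With $I$ the identity map, define for $x\ge0$
\[
r(x)=h\Big(\frac{x}{\meas(\Sigma)}\Big),\quad
p(x)=(cI+r)^{-1}(Lx),\quad
q(x)=x-(I+p)^{-1}(x).
\]

\begin{theorem}\label{thm:main}
{\rm(i)} For all $\epsilon,\delta>0$ there are an open set $V\subset\M$
with $\meas(V)\ge\meas(\M)-\epsilon$ and a function $f\in C^\infty(\M)$
which satisfy \eqref{eq:adm} and
\begin{equation}\label{eq:pinch}
(1-\delta)\,\mathbf g\le\Hess f\le(1+\delta)\,\mathbf g,\qquad
|\nabla f|\ge\tfrac12
\end{equation}
on $V$.

{\rm(ii)} Let Assumptions~\ref{ass:g} and~\ref{ass:a} hold. There is
$T_0>0$, independent of $g$ and of the initial data, such that every
weak solution of \eqref{eq:P} satisfies
\begin{equation}\label{eq:decay}
E(t)\le S\Big(\frac{t}{T_0}-1\Big)\qquad\text{for all }t>T_0,
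\end{equation}
where $S$ solves
\begin{equation}\label{eq:ode}
S'(t)+q(S(t))=0,\qquad S(0)=E(0).
\end{equation}
Moreover $S(t)\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
For surfaces in $\mathbb R^3$, part (i) is the geometric statement of
\cite{CDFS}, and part (ii) gives \cite[Theorem 3.1]{CDFS} with the same
$c$ and an explicit $L$. If $g(s)=s$, then $h$ and $q$ can be taken
linear, and $E(t)\le Ce^{-\gamma t}E(0)$ with $\gamma>0$. If
$g(s)=|s|^{\sigma-1}s$ for $|s|\le1$, where $\sigma>1$, take
$h(x)=2x^{2/(\sigma+1)}$. Then $q(x)$ is comparable to
$x^{(\sigma+1)/2}$ near $0$, and $E(t)=O(t^{-2/(\sigma-1)})$.
\end{remark}

\section{Proof of Main Result}

\subsection{Preliminaries}

Let $(e_j)$ be an orthonormal basis of $L^2(\M)$ made of smooth
eigenfunctions, $-\Delta e_j=\mu_je_j$, and let $\mathcal D$ be the
space of their finite linear combinations. Let $\lambda_1$ be the least
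positive eigenvalue. For $v\in L^2(\M)$, denote by $\bar v$ the
orthogonal projection of $v$ onto $\ker\Delta$ (its mean value, if $\M$
is connected), and put
\[
Gv=\sum_{\mu_j>0}\mu_j^{-1}(v,e_j)\,e_j .
\]
Then $\|\nabla Gv\|\le\lambda_1^{-1/2}\|v\|$. The operator $G$ maps
$\mathcal D$ into itself, and
\begin{equation}\label{eq:G}
-\Delta Gv=v-\bar v,\qquad \nabla G\Delta v=-\nabla v
\qquad\text{for }v\in\mathcal D.
\end{equation}
Given $f,b\in C^\infty(\M)$, we define a bounded operator $B$ from
$L^2$ functions to $L^2$ vector fields by
\begin{equation}\label{eq:B}
Bv=v\,\nabla f+b\,\nabla Gv .
\end{equation}
The functional we shall differentiate is $(Bu_t,\nabla u)$. It is the
inner product of $u_t$ with the multiplier \eqref{eq:mult}, normalized
by $\bar z=0$.

\subsection{Two identities and a linear estimate}

\begin{lemma}\label{lem:id}
For every $v\in\mathcal D$,
\begin{align}
(B\Delta v,\nabla v)&=-\int_\M\Big[\Hess f(\nabla v,\nabla v)
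 +\Big(b-\frac{\Delta f}{2}\Big)|\nabla v|^2\Big],\label{eq:id1}\\
(Bv,\nabla v)&=\int_\M\Big(b-\frac{\Delta f}{2}\Big)v^2
 -\int_\M v\,\big(b\,\bar v+\nabla b\cdot\nabla Gv\big).\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
We have $\nabla v\cdot\nabla(\nabla f\cdot\nabla v)
=\Hess f(\nabla v,\nabla v)+\frac12\nabla f\cdot\nabla|\nabla v|^2$, so
integration by parts gives
\[
\int_\M\Delta v\;\nabla f\cdot\nabla v
=-\int_\M\Hess f(\nabla v,\nabla v)+\int_\M\frac{\Delta f}{2}|\nabla v|^2 .
\]
Since $B\Delta v=\Delta v\,\nabla f-b\nabla v$ by \eqref{eq:G}, this
proves \eqref{eq:id1}. For \eqref{eq:id2}, add the equalities
$\int_\M v\,\nabla f\cdot\nabla v=-\frac12\int_\M(\Delta f)\,v^2$ and
\[
\int_\M b\,\nabla Gv\cdot\nabla v=-\int_\M v\dv(b\nabla Gv)
=\int_\M b\,v(v-\bar v)-\int_\M v\,\nabla b\cdot\nabla Gv.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lin}
Let $V$ be admissible and let $\M_*\supset\M\setminus V$ be open. There
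is $\tau>0$ with the following property. If $T>0$,
$F\in L^2(\M\times(0,T))$, and
$w\in C([0,T];H^1(\M))\cap C^1([0,T];L^2(\M))$ solves
$w_{tt}-\Delta w=F$, then
\begin{equation}\label{eq:lin}
\int_0^TE_w\,dt\le\tau\big(E_w(0)+E_w(T)\big)
+\frac{\tau^2}{2}\int_0^T\big(\|w_t\|_*^2+\|F\|^2\big)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $f,\alpha,\kappa$ be as in \eqref{eq:adm}. In \eqref{eq:B} take
$b=\alpha+\beta$, where $\beta\in C_c^\infty(\M_*)$ is nonnegative and
so large on the compact set $\M\setminus V$ that
\[
\Hess f+\Big(b-\frac{\Delta f}{2}\Big)\mathbf g\ge\kappa\,\mathbf g
\]
there. By \eqref{eq:adm} this inequality holds on $V$ as well. Hence
\eqref{eq:id1} gives
\begin{equation}\label{eq:pot}
(B\Delta v,\nabla v)\le-\kappa\|\nabla v\|^2,\qquad v\in\mathcal D.
\end{equation}
With this choice of $b$, identity \eqref{eq:id2} reads
\[
(Bv,\nabla v)=\int_\M\Big(b-\frac{\Delta f}{2}\Big)v^2-\alpha\|\bar v\|^2
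-\int_{\M_*}v\,\big(\beta\,\bar v+\nabla\beta\cdot\nabla Gv\big).
\]
On $\M\setminus\M_*\subset V$ we have $b=\alpha$, and so
$b-\Delta f/2\le-\kappa$. The first integral is therefore at most
$-\kappa\|v\|^2+C\|v\|_*^2$. The last one is at most $C\|v\|_*\|v\|$ in
absolute value, by the Cauchy--Schwarz inequality. Thus there is
$C_1>0$ such that
\begin{equation}\label{eq:kin}
(Bv,\nabla v)\le-\kappa\|v\|^2+C_1\|v\|_*\|v\|,\qquad
\|Bv\|\le C_1\|v\|,\qquad v\in\mathcal D.
\end{equation}

Suppose first that $w$ and $F$ take values in the span of
$e_1,\dots,e_m$. The function $\Phi(t)=(Bw_t,\nabla w)$ is then
absolutely continuous, and $|\Phi|\le C_1E_w$. By \eqref{eq:pot},
\eqref{eq:kin} and Young's inequality,
\begin{align*}
\Phi'&=(B\Delta w,\nabla w)+(Bw_t,\nabla w_t)+(BF,\nabla w)\\
&\le-2\kappa E_w+C_1\|w_t\|_*\|w_t\|+C_1\|F\|\,\|\nabla w\|\\
&\le-\kappa E_w+\frac{C_1^2}{2\kappa}\big(\|w_t\|_*^2+\|F\|^2\big).
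\end{align*}
Integrating over $(0,T)$ we get \eqref{eq:lin} with $\tau=C_1/\kappa$.

In general, let $P_m$ be the orthogonal projection onto that span. It
commutes with $\Delta$, so \eqref{eq:lin} holds for $P_mw$ and $P_mF$.
As $m\to\infty$, $P_m$ tends strongly to the identity on $L^2(\M)$ and
on $H^1(\M)$, with norm at most one on both. Dominated convergence gives
\eqref{eq:lin} for $w$ and $F$.
\end{proof}

\subsection{Construction of $V$ and $f$}

We prove part (i) of Theorem~\ref{thm:main}. We may assume that
$\delta\le1/(2n+4)$. Then \eqref{eq:pinch} implies \eqref{eq:adm} with
$\alpha=(n-1)/2$ and $\kappa=1/4$. Indeed, taking traces gives
$|\Delta f/2-\alpha-1/2|\le n\delta/2$, and
$\delta+n\delta/2\le1/4$. So it suffices to obtain \eqref{eq:pinch}.

In normal coordinates centred at $y\in\M$, let
$f_y(x)=x_1+\frac12|x|^2$. The Christoffel symbols vanish at $y$, so
$\Hess f_y=\mathbf g$ and $|\nabla f_y|=1$ at that point. By continuity,
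$f_y$ satisfies \eqref{eq:pinch} on a small open geodesic ball about
$y$, whose boundary is a smooth sphere. Cover $\M$ by finitely many
such balls $U_1,\dots,U_N$, with functions $f_1,\dots,f_N$, and set
\[
W_j=U_j\setminus\bigcup_{i<j}\overline{U_i},\qquad W=\bigcup_{j}W_j .
\]
The sets $W_j$ are open and pairwise disjoint. A point lying on no
sphere $\partial U_i$ belongs to $W_j$, where $U_j$ is the first ball
containing it. Hence $W$ has full measure. By inner regularity there is
an open set $V$ with $\overline V\subset W$ and
$\meas(V)\ge\meas(\M)-\epsilon$. Choose $\eta\in C_c^\infty(W)$ equal to
$1$ on $V$, and put $f=\eta f_j$ on $W_j$ and $f=0$ outside $W$. This
function is smooth on $\M$ and satisfies \eqref{eq:pinch} on $V$.
\qed

\subsection{Conclusion of Theorem \ref{thm:main}}

It remains to prove part (ii). With $\tau$ from
Proposition~\ref{prop:lin}, set
\[
C_2=\frac\tau2+\frac{\tau^2}{2}\big(a_0^{-1}+\|a\|_\infty\big),
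\qquad T_0=2\tau+C_2 .
\]
Let $u$ be a weak solution of \eqref{eq:P}, and write
\[
D=\int_\Sigma a\,u_t\,g(u_t),\qquad
J=\int_\Sigma a\,\big(u_t^2+g(u_t)^2\big).
\]
By \eqref{eq:energy}, $E$ is nonincreasing and
$E(0)-E(T_0)=D\le J/2$. The function $F=-a\,g(u_t)$ lies in
$L^2(\Sigma)$ by Assumption~\ref{ass:g}, and Assumption~\ref{ass:a}
gives
\[
\int_0^{T_0}\big(\|u_t\|_*^2+\|F\|^2\big)\,dt
\le\big(a_0^{-1}+\|a\|_\infty\big)J .
\]
Hence \eqref{eq:lin} yields $T_0E(T_0)\le2\tau E(T_0)+C_2J$, that is,
\begin{equation}\label{eq:obs}
E(T_0)\le J .
\end{equation}

From here on we follow \cite{LT}. Let $A=1+\|a\|_\infty$. Since $h$ is
concave and increasing with $h(0)=0$, we have
$a\,h(y)\le A\,h(ay/A)\le A\,h(ay)$ for $y\ge0$. Using
Assumption~\ref{ass:g} for $|s|>1$ and \eqref{eq:h} for $|s|\le1$, we
obtain
\[
a\,\big(s^2+g(s)^2\big)\le(k^{-1}+K)\,a\,s\,g(s)+A\,h\big(a\,s\,g(s)\big),
\qquad s\in\mathbb R .
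\]
Put $s=u_t$ and integrate over $\Sigma$. Jensen's inequality and
\eqref{eq:Lc} give
\[
J\le(k^{-1}+K)D+A\meas(\Sigma)\,r(D)=L^{-1}(cI+r)(D).
\]
Together with \eqref{eq:obs}, this says that
$p(E(T_0))\le D=E(0)-E(T_0)$. The same applies to each translate
$u(\cdot+mT_0)$. Writing $\rho=(I+p)^{-1}$, we conclude that
\begin{equation}\label{eq:step}
E((m+1)T_0)\le\rho\big(E(mT_0)\big),\qquad m=0,1,2,\dots
\end{equation}

The functions $\rho$ and $q=p\circ\rho$ are increasing and their sum is
$I$, so $q$ is Lipschitz. Also $q(0)=0$ and $q>0$ on $(0,\infty)$.
Therefore \eqref{eq:ode} has a unique global solution, which is
nonnegative, nonincreasing and tends to $0$. It satisfies
\[
S(m+1)=S(m)-\int_m^{m+1}q(S(t))\,dt\ge S(m)-q(S(m))=\rho(S(m)).
\]
Comparing with \eqref{eq:step}, we get $E(mT_0)\le S(m)$ for all $m$ by
induction. Finally, if $t>T_0$ and $m=\lfloor t/T_0\rfloor$, then
\[
E(t)\le E(mT_0)\le S(m)\le S\Big(\frac t{T_0}-1\Big),
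\]
which is \eqref{eq:decay}. \qed

\end{document}
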